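\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{{\bf n}}
\def\RR{{\bf R}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\eqr}[1]{(\ref{#1})}

\begin{document}

\title[Geodesic laminations with closed ends and bounded Jacobi fields]
{Geodesic laminations with closed ends and Morse index; bounded Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $M^2$ be a closed orientable surface with a Riemannian metric of curvature $K$. Along a geodesic with unit normal $\nn$, the second variation of length in the direction $u\,\nn$ is $-\int u\,Lu$, where $Lu=u''+K\,u$. The {\it Morse index} of the geodesic is the maximal dimension of a space of functions on which this form is negative definite. The functions are periodic if the geodesic is closed, and compactly supported if it is not.

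\vskip2mm
We give a short and self-contained proof of two theorems of Colding and Hingston, \cite{CH2}.

\begin{Thm} \label{t:a}
If the metric on $M^2$ is generic, then every geodesic lamination with closed ends consists of finitely many leaves, all of finite Morse index.
\end{Thm}

\begin{Thm} \label{t:b}
If the metric on $M^2$ is generic, then the Morse index is bounded on every collection of simple closed geodesics whose limits are all geodesic laminations with closed ends.
\end{Thm}

Of a {\it geodesic lamination} $\cL$ we use only that it is a family of disjoint simple complete geodesics, the {\it leaves}, whose union is closed. The union is also denoted by $\cL$. The {\it ends} $\ell_\pm$ of a noncompact leaf $\ell$ are the sets of accumulation points of $\ell(x)$ as $x\to\pm\infty$. If every end is a closed geodesic, then $\cL$ has {\it closed ends}.

A {\it limit} of a collection of simple closed geodesics is the limit of a sequence of its members, the sets of unit tangent vectors converging in the Hausdorff metric of the unit tangent bundle $T_1M$. (The convergence of charts used in \cite{CH2} implies this, and can always be arranged along a subsequence, so it gives the same limits.) A property is {\it generic} if it holds outside a countable union of nowhere dense sets of metrics, in the $C^\infty$ topology.

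By a {\it Jacobi field} we mean a solution of $LJ=0$ on $\RR$, not assumed to be periodic even if the geodesic is closed. We call a geodesic {\it marginal} if it has a bounded positive Jacobi field. Both theorems will be proven under the following hypothesis on the metric, which is equivalent to the variational Kupka--Smale condition of \cite{CH2} for the leaves in question:

\vskip2mm
\noindent
$(*)$ No leaf of a geodesic lamination with closed ends is marginal.
\vskip2mm

The proof has two parts. The first holds for any metric. A simple geodesic of large index has a Jacobi field with many nodal intervals. Mark the point in each where the absolute value of the field is largest. Two of the marked points must be close in $T_1M$, so the geodesic has two disjoint nearby strands, and in the limit these give a positive Jacobi field. This forces the nodal interval to grow to all of $\RR$. As we normalized at a maximum, the limit geodesic is marginal. A lamination with many leaves is treated in the same way, by marking a point on each leaf where the gap beside it is nearly widest.

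The second part shows that $(*)$ is generic. Near a marginal geodesic we consider a family of metrics $e^{2t\phi}g$. One linear estimate shows that if two nearby marginal geodesics occur at parameters differing by $\tau$, and their heights at one point differ by $s$, then $|\tau|\leq \text{const}\cdot s^2$. Thus they cannot occur for a whole interval of parameters.

The proof in \cite{CH2} uses the bumpy metric theorem of \cite{Ab}, \cite{An}, and the stable manifold theorem with its dependence on the metric. It makes stable and unstable manifolds transverse by successive deformations in boxes, and bounds the index by following Poincar\'e maps along three kinds of pieces of the limit lamination. Its genericity step can also be replaced by the Kupka--Smale theorem for geodesic flows of Contreras and Paternain, \cite{CP}. None of this is used here. We need only basic facts about ordinary differential equations, including Sturm's oscillation theorem, and the Arzel\`a--Ascoli theorem. Some generic hypothesis is necessary, by the examples of \cite{CH1}.

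Several of the ingredients are borrowed. The condition $(*)$, and the remark that a condition of this kind suffices without bumpiness, are from \cite{CH2}. That disjoint converging sheets give a positive Jacobi field is standard and is also used there. Lemma \ref{l:green} is a form of the divergence of Jacobi fields in Green \cite{Gr} and Eberlein \cite{Eb}. Studying connecting orbits in a space of bounded functions goes back to Chow, Hale and Mallet-Paret \cite{CHM} and Palmer \cite{Pa}. Proving genericity by a local argument and a countable covering follows Smale \cite{Sm} and White \cite{Wh}, and our quadratic estimate is the one behind Sard's theorem in one variable. What we add is the marking argument of Section \ref{s:index}, and a treatment of closed and noncompact leaves together by the single estimate \eqr{e:est}.

\vskip2mm
As in \cite{CH2}, $M$ is always closed and orientable. Geodesics are complete and, unless stated otherwise, parameterized by arclength on $\RR$. We write $\ell_i\to\ell$ if $\ell_i'(0)\to\ell'(0)$. The normal $\nn$ points to the left, $\|\cdot\|$ is the supremum norm on $\RR$, and $\|w\|_1=\|w\|+\|w'\|$.

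\section{Jacobi fields and geodesic laminations} \label{s:prelim}

Two elementary facts will be used repeatedly. First, a nontrivial Jacobi field $J\geq0$ is positive, since a zero would be a double zero. Second, by the mean value theorem,
\begin{equation} \label{e:interp}
|f'(x)|\leq 2\max_{[x,x+1]}|f|+\max_{[x,x+1]}|f''|\, .
\end{equation}

\begin{Lem} \label{l:green}
Let $\ell$ have a positive Jacobi field $P$. Suppose that $Lw$ is bounded and nonnegative, and that $w(a)=0$. If $w'(a)>0$, then $w$ is positive and unbounded on $(a,\infty)$. If $w'(a)<0$, the same holds on $(-\infty,a)$.
\end{Lem}

\begin{proof}
By symmetry assume that $w'(a)>0$, and work on $[a,\infty)$. The Wronskian $W=w'P-wP'$ has $W'=P\,Lw\geq0$, so $W\geq W(a)>0$. Since $(w/P)'=W/P^2$, the quotient $w/P$ is increasing, and $w>0$ on $(a,\infty)$.

Suppose that $w$ is bounded. Then so is $P$, and hence $(w/P)'$ has a positive lower bound. Therefore $w/P\to\infty$ and $P\to0$. By \eqr{e:interp}, $w'$ is bounded and $P'\to0$. Thus $W\to0$, a contradiction.
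\end{proof}

\begin{Cor} \label{c:green}
(1) A geodesic with a positive Jacobi field and a nontrivial bounded Jacobi field is marginal.\\
(2) If $J$ is a bounded positive Jacobi field, $w$ and $Lw$ are bounded, and $Lw\geq0$, then $w$ is a constant multiple of $J$.\\
(3) A bounded positive Jacobi field on a closed geodesic has the period of the geodesic.
\end{Cor}

\begin{proof}
In (1) the bounded field has no zeros, by the lemma. For (2), apply the lemma to $w-(w(a)/J(a))\,J$ to get $(w/J)'(a)=0$ for every $a$. For (3), the translate of $J$ by a period is a multiple of $J$ by (2), and it has the same supremum.
\end{proof}

Given a geodesic $\ell$ of a metric $g_0$, set $E(x,y)=\exp_{\ell(x)}(y\,\nn(x))$. For some $r=r(g_0)>0$ this is an immersion of the strip $\RR\times[-r,r]$, and an embedding on each square of side $2r$ in the strip. The {\it graph} of a function $u$ over $\ell$ is the curve $E(x,u(x))$. It is, up to parameterization, a geodesic of a metric $g$ if and only if
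\begin{equation} \label{e:graph}
u''=F_g(x,u,u')\, ,\qquad
F_g(x,y,p)=p\,\Gamma^1(\xi,\xi)-\Gamma^2(\xi,\xi)\, .
\end{equation}
Here $\xi=(1,p)$, and $\Gamma^1$, $\Gamma^2$ are the Christoffel symbols of $E^*g$ in the coordinates $(x,y)$. Since $T_1M$ is compact, each derivative of $F_g$ is bounded for $|y|,|p|\leq r$, uniformly in $x$ and $\ell$, and converges uniformly there as $g\to g_0$. We have $E^*g_0=G^2dx^2+dy^2$, where $G=1$, $G_y=0$ and $G_{yy}=-K$ on the axis. Hence
\begin{equation} \label{e:axis}
F_{g_0}=0\, ,\quad \partial_yF_{g_0}=-K\, ,\quad \partial_pF_{g_0}=0\qquad\text{at } y=p=0\, .
\end{equation}

In the rest of this section and in the next one the metric is fixed and arbitrary. Leaves of a lamination never cross themselves or each other, and a transverse crossing of geodesics persists under perturbation. It follows that a limit of leaves of $\cL$ is a leaf of $\cL$. In particular, closed ends are simple closed leaves. It also follows that two graphs contained in leaves of $\cL$ are tangent wherever they meet in the strip, and so by \eqr{e:graph} they are either disjoint or equal.

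\begin{Lem} \label{l:sheet}
Let $\ell_i$ be a leaf of a geodesic lamination $\cL_i$, with $\ell_i\to\ell$, and let $E_i$ be the map $E$ for $\ell_i$. Suppose that $E_i(x_0,y_i)\in\cL_i$, where $y_i>0$ and $y_i\to0$. Then, over any compact interval containing $x_0$ and for $i$ large, the leaf through this point contains the graph over $\ell_i$ of a positive function $u_i$ with $u_i(x_0)=y_i$. A subsequence of $u_i/y_i$ converges locally uniformly to a positive Jacobi field on $\ell$.
\end{Lem}

\begin{proof}
The tangent line to the leaf at $E_i(x_0,y_i)$ converges to the tangent line of $\ell$ at $\ell(x_0)$, for otherwise the leaf would cross $\ell_i$ for some large $i$. So the graphs exist and $u_i\to0$ in $C^1$ on compact intervals. They are disjoint from the axis, so $u_i>0$. By \eqr{e:graph} and \eqr{e:axis}, $u_i''=a_iu_i'+b_iu_i$, where $a_i\to0$ and $b_i\to-K\circ\ell$ locally uniformly. After division by $|(u_i(x_0),u_i'(x_0))|$, a subsequence of $u_i$ therefore converges to a nontrivial Jacobi field $J\geq0$. Hence $J>0$ and $u_i/y_i\to J/J(x_0)$.
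\end{proof}

\begin{Lem} \label{l:pack}
For each $\epsilon>0$ there is an $N$ with the following property. Suppose that $N$ points are marked on oriented leaves of a geodesic lamination $\cL$, and that no two are joined by an arc of a leaf of length less than $\epsilon$. Then at one of these points $q$ we have $\exp_q(y\,\nn)\in\cL$ for some $y\in(0,\epsilon)$.
\end{Lem}

\begin{proof}
We may assume that $\epsilon<r$. As $T_1M$ is compact, by taking $N$ large we can make the unit tangent vectors at two of the points as close as we like. The arcs of leaves of length $\epsilon/2$ centered at these two points are then $C^1$-close, and they are disjoint by hypothesis. In the coordinates $(x,y)$ along one of them both are nearly horizontal graphs, one above the other. The normal geodesic leaving the midpoint of the lower arc to the left is nearly vertical, so it meets the upper arc within distance $\epsilon$.
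\end{proof}

\section{Morse index bounds for metrics without marginal leaves} \label{s:index}

We show here that unbounded index, and likewise an infinite number of leaves, produces a marginal geodesic.

\begin{Pro} \label{p:index}
Let $\gamma_i$ be a leaf of a geodesic lamination $\cL_i$, and suppose that the indices of the $\gamma_i$ (which may be infinite) tend to infinity. Then there are $s_i\in\RR$ such that a subsequence of $\gamma_i(s_i+\cdot)$ converges to a marginal geodesic.
\end{Pro}

\begin{proof}
Suppose that a simple geodesic has index greater than $m$. Then it is injective on some interval $[\alpha,\beta)$ such that the Dirichlet problem on $[\alpha,\beta]$ has index at least $m$. (For a closed geodesic take one period; vanishing at a point is one linear condition.) By Sturm's oscillation theorem, a nontrivial Jacobi field vanishing at $\alpha$ has at least $m$ zeros in $(\alpha,\beta)$. This gives $m$ disjoint {\it nodal intervals}, that is, intervals between consecutive zeros. In each of them mark a point where the absolute value of the field is largest.

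Fix $\kappa>0$ with $|K|\leq\kappa^2$. Put the origin at a marked point and scale the field $J$ so that $J(0)=1$. Then $J'(0)=0$, and $|J''|\leq\kappa^2$ on the nodal interval, so there is no zero within distance $1/\kappa$. Consequently the marked points are at least $2/\kappa$ apart along the geodesic.

Apply this to $\gamma_i$ with $m\to\infty$, and use Lemma \ref{l:pack} with $\epsilon\to0$. We get marked points $s_i$ such that $\ell_i=\gamma_i(s_i+\cdot)$ has $E_i(0,y_i)\in\cL_i$, with $0<y_i\to0$. After passing to a subsequence $\ell_i\to\ell$, and by Lemma \ref{l:sheet} $\ell$ has a positive Jacobi field.

The scaled fields on $\ell_i$ converge to the Jacobi field $J$ on $\ell$ with $J(0)=1$ and $J'(0)=0$. Along a further subsequence their nodal intervals around $0$ converge to an interval $(a,b)$, with $-\infty\leq a<0<b\leq\infty$. On this interval $0\leq J\leq1$, and $J$ vanishes at any finite endpoint. If $a$ were finite, then $J'(a)>0$, and by Lemma \ref{l:green} $J$ would be positive and unbounded on $(a,\infty)$. Positivity forces $b=\infty$, and then unboundedness contradicts $J\leq1$. So $a=-\infty$, and likewise $b=\infty$. Thus $0<J\leq1$ on $\RR$.
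\end{proof}

\begin{Pro} \label{p:leaves}
If a geodesic lamination $\cL$ with closed ends has infinitely many leaves, then it has a marginal leaf.
\end{Pro}

\begin{proof}
For each $i$ choose $i$ oriented leaves, either all closed or all noncompact. Together with their ends they form a lamination $\cL_i\subset\cL$ with finitely many leaves. No chosen leaf is an end of a leaf of $\cL_i$. Hence each point of a chosen leaf has a neighborhood which meets $\cL_i$ in a single arc. Along each chosen leaf the gap
$$
d(x)=\inf\big(\{1\}\cup\{y>0 : E(x,y)\in\cL_i\}\big)
$$
is therefore positive. Put the origin at a point where $d(0)\geq\frac12\sup d$, and mark this point.

By Lemma \ref{l:pack} we can select among the chosen leaves an $\ell_i$ whose gap $d_i$ has $d_i(0)\to0$. Pass to a subsequence so that $\ell_i\to\ell$, a leaf of $\cL$. Let $u_i$ be the function given by Lemma \ref{l:sheet} for the point $E_i(0,d_i(0))$. We may assume that $u_i/d_i(0)$ converges to a positive Jacobi field $J$ on $\ell$.

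Fix $x$. Since $d_i(x)\leq2\,d_i(0)\to0$, the same lemma gives a positive function $\tilde u_i$ for the point $E_i(x,d_i(x))$, defined on an interval containing $0$ and $x$. By the definition of the gap,
$$
\tilde u_i(0)\geq d_i(0)=u_i(0)\quad\text{and}\quad u_i(x)\geq d_i(x)=\tilde u_i(x)\, .
$$
The two graphs therefore meet, and so they are equal. Hence $u_i(x)=d_i(x)\leq2\,d_i(0)$, and $J(x)\leq2$.
\end{proof}

\section{Genericity of metrics without marginal leaves} \label{s:generic}

What remains to be shown is:

\begin{Thm} \label{t:generic}
A generic metric on $M^2$ satisfies $(*)$.
\end{Thm}

\begin{proof}
(of Theorems \ref{t:a} and \ref{t:b}).
Assume $(*)$, and let $\cL$ have closed ends. It has finitely many leaves by Proposition \ref{p:leaves}. If a leaf $\gamma$ had infinite index, then Proposition \ref{p:index} with $\gamma_i=\gamma$ would give a marginal leaf of $\cL$. This proves Theorem \ref{t:a}.

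Suppose that a collection as in Theorem \ref{t:b} contains geodesics $\gamma_i$ whose indices tend to infinity. After passing to a subsequence they converge to a lamination with closed ends. Apply Proposition \ref{p:index} with $\cL_i=\{\gamma_i\}$. The resulting marginal geodesic is a leaf of the limit, contrary to $(*)$.
\end{proof}

If $(*)$ fails, then there is a marginal geodesic $\ell$ of one of two types:

\vskip2mm
\noindent
(I) $\ell$ is simple and closed.\\
(II) $\ell$ is a noncompact leaf of a lamination with closed ends, and neither of its ends is marginal.
\vskip2mm

Fix such an $\ell$ for a metric $g_0$, and let $J$ be a bounded positive Jacobi field on it. Let $X$ be the space of $C^2$ functions $w$ on $\RR$ with $w$, $w'$, $w''$ bounded. For type (I) we require in addition that $w$ have the period of $\ell$.

For either type, a small square around $\ell(0)$ in the coordinates $(x,y)$ meets $\ell$ only along the axis. For type (II) this is because the ends are disjoint from $\ell$. Let $\chi\geq0$ be a smooth function supported in this square and positive at $\ell(0)$, and set $\phi=y\,\chi\in C^\infty(M)$. Along all of $\ell$ the function $\psi=d\phi(\nn)$ is then nonnegative, and $\psi(0)>0$.

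\begin{Lem} \label{l:est}
There is a constant $C$ such that for all $w\in X$ and $\tau\in\RR$
\begin{equation} \label{e:est}
\|w\|_1+|\tau|\leq C\,\big(\|Lw-\tau\,\psi\|+|w(0)|\big)\, .
\end{equation}
\end{Lem}

\begin{proof}
By \eqr{e:interp} it is enough to bound $\|w\|+|\tau|$. If this is impossible, then there are $w_i$, $\tau_i$ with $\|w_i\|+|\tau_i|=1$ for which the right side of \eqr{e:est} tends to zero. Changing signs, we may assume that $\tau_i\geq0$. The $w_i$ are bounded in $C^2$. So a subsequence has $\tau_i\to\tau$ and $w_i\to w$ locally uniformly, where $w$ is bounded, $Lw=\tau\psi\geq0$ and $w(0)=0$. By Corollary \ref{c:green}(2), $w$ is a multiple of $J$. Hence $w=0$ and $\tau=0$.

Thus $w_i\to0$ locally uniformly while $\|w_i\|\to1$. For type (I) this contradicts periodicity. For type (II) choose $x_i$ with $|w_i(x_i)|\geq1/2$, so that $|x_i|\to\infty$. Along a subsequence $\ell(x_i+\cdot)$ converges to an end of $\ell$, and $w_i(x_i+\cdot)$ converges to a nontrivial bounded Jacobi field on that end. Along a further subsequence $J(x_i+\cdot)/|(J(x_i),J'(x_i))|$ converges to a positive Jacobi field on it. By Corollary \ref{c:green}(1) the end is marginal, a contradiction.
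\end{proof}

We keep the strip over $\ell$ fixed and vary the metric. The linearization of \eqr{e:graph} at $u$ is
$$
D_{g,u}\,w=w''-\partial_yF_g(x,u,u')\,w-\partial_pF_g(x,u,u')\,w'\, .
$$
Given a set $U$ of metrics and $\delta>0$, let $Z(U,\delta)$ consist of those $g\in U$ for which there are $u,V\in X$ with
\begin{equation} \label{e:bad}
\|u\|_1\leq\delta\, ,\qquad u''=F_g(x,u,u')\, ,\qquad D_{g,u}V=0\, ,\qquad V\not\equiv0\, .
\end{equation}

\begin{Lem} \label{l:local}
There are an open neighborhood $U$ of $g_0$ and a $\delta>0$ such that $Z=Z(U,\delta)$ is nowhere dense.
\end{Lem}

\begin{proof}
The formula for the Christoffel symbols of a conformal metric gives
$$
F_{e^{2\tau\phi}g}=F_g+\tau\,H_g\, ,\qquad
H_g=|\xi|_g^2\,\big((\nabla^g\phi)^2-p\,(\nabla^g\phi)^1\big)\, ,
$$
where the upper indices on $\nabla^g\phi$ denote components. In particular $H_{g_0}(x,0,0)=\psi(x)$. Write $h_{g,u}=H_g(x,u,u')$. As $g\to g_0$ and $\|u\|_1\to0$, the function $h_{g,u}$ tends to $\psi$, and by \eqr{e:axis} the coefficients of $D_{g,u}$ tend to those of $L$, uniformly on $\RR$. For $U$ and $\delta$ small we can absorb the differences in \eqr{e:est}. This gives
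\begin{equation} \label{e:est2}
\|w\|_1+|\tau|\leq 2\,C\,\big(\|D_{g,u}\,w-\tau\,h_{g,\tilde u}\|+|w(0)|\big)
\end{equation}
for all $w\in X$, $\tau\in\RR$, $g\in U$, and $u,\tilde u\in X$ with $\|u\|_1,\|\tilde u\|_1\leq\delta$. We may also assume that the second derivatives of $F_g$ in $(y,p)$ are bounded by one constant $A$ for $g\in U$ and $|y|,|p|\leq\delta$. Finally, decrease $\delta$ so that $8\,C A\,\delta\leq1$.

By \eqr{e:est2} with $\tau=0$, any $V$ as in \eqr{e:bad} has $V(0)\ne0$. We normalize it by $V(0)=1$, and then $\|V\|_1\leq2\,C$. The equations in \eqr{e:bad} bound $u''$ and $V''$, so by the Arzel\`a--Ascoli theorem $Z$ is closed in $U$. It remains to see that $Z$ has no interior.

Let $g\in Z$, with functions $u$ and $V$. Suppose that $e^{2\tau\phi}g$ also lies in $Z$, with functions $\tilde u$ and $\tilde V$. Set $w=\tilde u-u$ and $s=w(0)$. Subtracting the equations for $\tilde u$ and $u$ and using Taylor's formula gives
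$$
\|D_{g,u}\,w-\tau\,h_{g,\tilde u}\|\leq A\,\|w\|_1^2\, .
$$
As $\|w\|_1\leq2\delta$, \eqr{e:est2} yields $\|w\|_1\leq\frac12\|w\|_1+2\,C\,|s|$, that is, $\|w\|_1\leq4\,C\,|s|$. Now apply \eqr{e:est2} to $w-s\,V$, which vanishes at $0$ and has the same image under $D_{g,u}$ as $w$. We get
\begin{equation} \label{e:quad}
|\tau|\leq 2\,C A\,\|w\|_1^2\leq 32\,C^3A\,s^2\, .
\end{equation}

If $Z$ had an interior point $g$, then it would contain $e^{2t\phi}g$ for all $t$ in some interval $[0,T]$ with $T>0$. For each of the $m+1$ values $t=jT/m$, $0\leq j\leq m$, choose a function $u$ as in \eqr{e:bad}. Their values at $0$ lie in $[-\delta,\delta]$, so two of these differ by at most $2\delta/m$. For this pair \eqr{e:quad} gives $T/m\leq128\,C^3A\,\delta^2/m^2$, which is false for $m$ large.
\end{proof}

\begin{proof}
(of Theorem \ref{t:generic}).
We show that countably many of the sets given by Lemma \ref{l:local} cover the metrics for which $(*)$ fails.

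Embed $M$ in some $\RR^k$. Let $\cC$ be the space of $C^1$ maps $c:\RR\to\RR^k$ for which there are $1$-periodic $C^1$ maps $c_\pm$ such that $c-c_\pm$ and its derivative tend to zero at $\pm\infty$. With the norm $\|\cdot\|_1$ this space is separable, since such maps can be approximated by ones that are $1$-periodic on each side of a compact interval.

Each geodesic of type (I) or (II) has a parameterization in $\cC$ whose speed is bounded away from zero. For type (I), traverse it once in unit time at constant speed. For type (II), each tail is the graph over the corresponding end of a function tending to zero in $C^1$. Parameterize the tail through the constant speed $1$-periodic parameterization of that end, and join the two tails by any regular parameterization of the arc between them.

Fix one of the two types. Consider all pairs $(g,c)$, where $c$ is such a parameterization of a marginal geodesic of $g$ of this type. They form a subset of a separable metrizable space, so any open cover of this set has a countable subcover. Let $(g_0,c_0)$ be a pair, with geodesic $\ell$, and let $U$, $\delta$, $Z$ be given by Lemma \ref{l:local}. It suffices to show that $g\in Z$ for every pair $(g,c)$ close enough to $(g_0,c_0)$.

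The map $E$ is an embedding on squares of a fixed size, with uniform bounds. So $c$ has a unique lift to the strip which is uniformly $C^1$-close to the lift of $c_0$ along the axis. This lift is the graph of a function $u$ on $\RR$ with $\|u\|_1\leq\delta$. It solves \eqr{e:graph}, so $u''$ is bounded. For type (I), uniqueness of the lift shows that $u$ has the period of $\ell$, one period corresponding to one circuit of $c$. Thus $u\in X$.

Let $\tilde\nn$ be the unit normal of this graph in the metric $g$, and set $\theta=g(\partial_y,\tilde\nn)$. For $g$ near $g_0$ and $u$ small, $\theta$ is bounded away from zero and has bounded derivative. A solution $V$ of $D_{g,u}V=0$ is, on compact intervals, the derivative of a family of solutions of \eqr{e:graph}. So $\theta\,V$, the normal component of $V\partial_y$, is a Jacobi field when written as a function of arclength. Both solution spaces have dimension two, so every Jacobi field arises in this way. In particular, a bounded positive Jacobi field on $c$ gives a nontrivial bounded $V$. Its first derivative is bounded by \eqr{e:interp} applied to the Jacobi field, and its second by the equation. For type (I) it is periodic by Corollary \ref{c:green}(3). Hence $V\in X$ and $g\in Z$.
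\end{proof}

\begin{thebibliography}{CHM}
\frenchspacing
\bibitem[Ab]{Ab}
R. Abraham, Bumpy metrics, {\it Proc. Sympos. Pure Math.} XIV, AMS (1970) 1--3.
\bibitem[An]{An}
D.V. Anosov, Generic properties of closed geodesics, {\it Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982) 675--709.
\bibitem[CHM]{CHM}
S.-N. Chow, J.K. Hale and J. Mallet-Paret, An example of bifurcation to homoclinic orbits, {\it J. Differential Equations} 37 (1980) 351--373.
\bibitem[CH1]{CH1}
T.H. Colding and N. Hingston, Metrics without Morse index bounds, {\it Duke Math. J.} 119 (2003) 345--365.
\bibitem[CH2]{CH2}
T.H. Colding and N. Hingston, Geodesic laminations with closed ends on surfaces and Morse index; Kupka--Smale metrics, {\it Comment. Math. Helv.} 81 (2006) 495--522; arXiv:math/0208133.
\bibitem[CP]{CP}
G. Contreras and G.P. Paternain, Genericity of geodesic flows with positive topological entropy on $S^2$, {\it J. Differential Geom.} 61 (2002) 1--49.
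\bibitem[Eb]{Eb}
P. Eberlein, When is a geodesic flow of Anosov type? I, {\it J. Differential Geom.} 8 (1973) 437--463.
\bibitem[Gr]{Gr}
L.W. Green, Surfaces without conjugate points, {\it Trans. Amer. Math. Soc.} 76 (1954) 529--546.
\bibitem[Pa]{Pa}
K.J. Palmer, Exponential dichotomies and transversal homoclinic points, {\it J. Differential Equations} 55 (1984) 225--256.
\bibitem[Sm]{Sm}
S. Smale, An infinite dimensional version of Sard's theorem, {\it Amer. J. Math.} 87 (1965) 861--866.
\bibitem[Wh]{Wh}
B. White, The space of minimal submanifolds for varying Riemannian metrics, {\it Indiana Univ. Math. J.} 40 (1991) 161--200.
\end{thebibliography}

\end{document}
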